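\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}

\title[Determination of manifolds from broken geodesics]{Determination of Finsler manifolds and Riemannian surfaces from broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the broken scattering relation of a compact Finsler manifold with boundary, in any dimension $n\geq2$. We show that a fiberwise analytic metric is determined by this relation, up to the natural gauge, without any geometric assumption. This covers all Riemannian surfaces and the $qP$ metrics of anisotropic elasticity. For strictly convex boundaries, sources and receivers may be confined to two arbitrary open sets. Smooth non-trapping metrics are determined within the reversible class, but not in general.
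\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of dimension $n\geq 2$, with nonempty boundary and with interior $M^\circ$. A Finsler metric is a function $F$ on $TM$ that is smooth and positive off the zero section, is positively homogeneous of degree one, and whose square has positive definite Hessian in each fiber. It is \textit{reversible} if $F(-v)=F(v)$, and \textit{fiberwise analytic} if it is real analytic on each $T_xM\setminus\{0\}$. No analyticity in $x$ is meant here. Riemannian and Randers metrics are fiberwise analytic. So is the reversible metric governing $qP$-waves in an anisotropic elastic body, when the largest eigenvalue of the Christoffel matrix is simple \cite{dHILS-distance}.

The \textit{momentum} of a unit vector $v\in S_xM$ is the covector $\xi=\partial_vF(x,v)$. By strict convexity,
\begin{equation}\label{fundamental}
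\xi(v)=1,\qquad \xi(w)<1\quad\text{for all } w\in S_xM,\ w\neq v.
\end{equation}
At a point $z\in\partial M$, we call $\eta=\xi\vert_{T_z\partial M}$ the \textit{slope} of $v$. Denote by $B^*_z\subset T_z^*\partial M$ the open unit ball dual to $F\vert_{T_z\partial M}$. The covectors restricting to a given $\eta\in B_z^*$ form a line, which crosses the unit cosphere twice. Hence $B_z^*$ smoothly parametrizes the strictly inward unit vectors at $z$, and also the strictly outward ones.

A \textit{broken geodesic} is a unit speed curve $\alpha:[0,T]\to M$ made of two geodesic \textit{legs}, such that $\alpha((0,T))\subset M^\circ$ and $\alpha$ meets $\partial M$ transversely at both ends. The velocity may jump where the legs join. Fix nonempty open sets $\Gamma_-,\Gamma_+\subset\partial M$, which carry the sources and the receivers. The \textit{broken scattering relation} is
\[
\cR=\big\{(\alpha(0),\eta_-,\alpha(T),\eta_+,T)\ \big\vert\ \alpha\text{ is a broken geodesic from }\Gamma_-\text{ to }\Gamma_+\big\},
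\]
where $\eta_-$ and $\eta_+$ are the slopes of $\dot\alpha(0)$ and $\dot\alpha(T)$. The location of the break is not recorded. These are the kinematic data of singly scattered waves, used in seismology under the name of stereotomography \cite{BL}.

We study the inverse problem of determining $(M,F)$ from $\cR$. The relation is unchanged by diffeomorphisms that fix $\Gamma_\pm$. It is also unchanged if $F$ is replaced by a Finsler metric $F+\dd f$ with $f\vert_{\Gamma_\pm}=0$, since this preserves the oriented geodesics, the slopes and the total lengths.\\

Let $(M',F')$ be a second manifold as above, such that $\Gamma_\pm$ are open subsets of $\partial M'$ too. Objects associated with it carry a prime. We work in one of two settings:
\begin{enumerate}
\item[(A)] $\Gamma_-=\Gamma_+=\partial M=\partial M'$;
\item[(B)] $\partial M$ and $\partial M'$ are strictly convex, and $\Gamma_-,\Gamma_+$ are arbitrary, possibly disjoint.
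\end{enumerate}
Strict convexity means that $(u\circ\gamma)''<0$ wherever a geodesic $\gamma$ is tangent to the boundary, $u$ being a boundary defining function that is positive inside. Our main theorem allows conjugate points, trapped geodesics and any topology.

\begin{theorem}\label{main}
Assume \textnormal{(A)} or \textnormal{(B)}, and let $F$ and $F'$ be fiberwise analytic. If $\cR=\cR'$, then there exist a diffeomorphism $\Phi:M\to M'$ and $f\in C^\infty(M)$ such that
\[
\Phi^*F'=F+\dd f,\qquad \Phi\vert_{\Gamma_\pm}=\mathrm{Id},\qquad f\vert_{\Gamma_\pm}=0.
\]
If both metrics are reversible, then $f=0$.
\end{theorem}

\begin{corollary}\label{surfaces}
Every compact connected Riemannian surface with boundary is determined by its full broken scattering relation, up to an isometry fixing the boundary.
\end{corollary}

For metrics that are only smooth, trapping is an obstruction. Denote by $K\subset SM$ the set of unit vectors whose geodesics stay in $M$ for all positive and negative times, and call $F$ \textit{non-trapping} if $K=\emptyset$. No broken geodesic passes through the interior of $K$, so $F$ can be changed there without changing $\cR$.

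\begin{theorem}\label{reversible}
Assume \textnormal{(A)}, and let $F$ and $F'$ be reversible. Suppose that $F$ is non-trapping or, more generally, that $S_xM\setminus K$ is connected and dense in $S_xM$ for a dense set of $x\in M$. If $\cR=\cR'$, then there is an isometry $(M,F)\to(M',F')$ fixing the boundary.
\end{theorem}

Analyticity cannot be dropped from Theorem \ref{main}, nor reversibility from Theorem \ref{reversible}.

\begin{theorem}\label{example}
There are two smooth non-trapping Finsler metrics $F,F'$ on the closed disk $M$, equal near $\partial M$ and with the same full broken scattering relation, for which no diffeomorphism $\Phi$ fixing $\partial M$ and no function $f$ satisfy $\Phi^*F'=F+\dd f$.
\end{theorem}

The problem goes back to Kurylev, Lassas and Uhlmann \cite{KLU}, who solved it in setting (A) for Riemannian manifolds of dimension $n\geq3$. Another proof for simple metrics is given in \cite{ILS}. On a surface, crossing is an open condition on a pair of geodesics, and to our knowledge the case $n=2$ has remained open outside special classes such as simple surfaces, which are boundary rigid \cite{PU}. The Finsler problem was studied by de Hoop, Ilmavirta, Lassas and Saksala \cite{dHILS-broken}. They proved uniqueness for $n\geq3$ when both manifolds are reversible and are swept out, up to a nowhere dense set, by a strictly convex foliation. No trapped geodesic can meet a leaf of such a foliation, so Theorem \ref{reversible} contains their theorem. For elastic metrics, which were their motivation, Theorem \ref{main} removes the geometric hypothesis altogether. We know of no earlier result in setting (B), even for Riemannian metrics.

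Related problems start from the travel times of interior point sources \cite{dHILS-distance,PS}. There the data come already grouped according to the source, whereas finding this grouping is the main difficulty with $\cR$. Other kinds of collision data are considered in \cite{FLO,Meyerson,Yi}.

Our starting point is an idea of Uhlmann and Zhai \cite{UZ}. In nonlinear isotropic elasticity, they detect a broken geodesic as the intersection of two null rays in spacetime. They keep only an \textit{abridged} relation, in which the legs are so short that the rays intersect just once. Building on \cite{KLU}, they show that this part, together with the lens relation, determines the $P$-wave metric. We borrow both the spacetime picture and the abridgement, and add two observations. The first is that the data know the contact form on the space of rays, for which the rays through an event form a Legendrian submanifold (see \cite{Low} for this classical structure). A ray that meets all members of a Legendrian family must pass through a focus of the family, and this holds in every dimension $n\geq2$. The second is that a comparison of earliest arrival times, in the spirit of \cite{KLU-lorentz}, matches abridged broken geodesics of one manifold with abridged ones of the other.\\

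The paper proceeds as follows. Section \ref{sec-rays} introduces rays in spacetime, and Section \ref{sec-abridged} describes the rays that make up the abridged relation. In Section \ref{sec-focusing} we compare the two manifolds and show that focusing is preserved. The diffeomorphism is constructed in Section \ref{sec-manifold}, for arbitrary smooth Finsler metrics. Theorem \ref{main} is then proved in Section \ref{sec-analytic} and Theorem \ref{reversible} in Section \ref{sec-reversible}. The counterexample is given in Section \ref{sec-example}. For the variation formulas, the Gauss lemma and Jacobi fields in Finsler geometry we refer to \cite{BCS}.

\section{Rays in spacetime}\label{sec-rays}

Extend $(M,F)$ to a closed Finsler manifold $\widetilde M$ of the same dimension. Denote its geodesic flow by $\varphi_s$ and the projection to the base by $\pi$. Put
\[
N_\pm=\{(t,z,\eta)\ \vert\ t\in\R,\ z\in\Gamma_\pm,\ \eta\in B_z^*\}.
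\]
An element $a=(t_a,z_a,\eta_a)$ of $N_-$ is an \textit{incoming ray}. It labels the unit speed geodesic $\gamma_a:\R\to\widetilde M$ that enters $M$ at time $t_a$, at the point $z_a$, with slope $\eta_a$. An \textit{outgoing ray} $b\in N_+$ labels in the same way the geodesic $\gamma_b$ that leaves $M$ at time $t_b$. Reversing time and replacing $F(v)$ by $F(-v)$ exchanges the two kinds of rays. We therefore often state a result for one kind and use it for both.

An \textit{event} is a point $q=(t,x)\in\R\times M^\circ$. Its incoming and outgoing \textit{skies} are
\[
\begin{split}
\cS_-(q)&=\{a\in N_-\ \vert\ t_a<t,\ \gamma_a(t)=x,\ \gamma_a((t_a,t])\subset M^\circ\},\\
\cS_+(q)&=\{b\in N_+\ \vert\ t<t_b,\ \gamma_b(t)=x,\ \gamma_b([t,t_b))\subset M^\circ\}.
\end{split}
\]
By transversality at the boundary, the two inclusions above are open conditions on $(a,t)$ and on $(b,t)$. We say that $a$ and $b$ \textit{collide} at $q$ if $a\in\cS_-(q)$ and $b\in\cS_+(q)$. Thus
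\begin{equation}\label{collide}
a\text{ and }b\text{ collide at some event}\iff(z_a,\eta_a,z_b,\eta_b,t_b-t_a)\in\cR .
\end{equation}
To take limits we need a closed version of this notion. We say that $a$ and $b$ \textit{touch} at time $t\in[t_a,t_b]$ if
\[
\gamma_a(t)=\gamma_b(t),\qquad\gamma_a([t_a,t])\cup\gamma_b([t,t_b])\subset M.
\]
If $a_k,b_k$ collide at time $t_k$ and $(a_k,b_k,t_k)\to(a,b,t)$, then $a,b$ touch at time $t$.

For fixed $t$, the map $b\mapsto\dot\gamma_b(t)$ is a local diffeomorphism $N_\pm\to S\widetilde M$, again by transversality. Hence a sky is a submanifold of dimension $n-1$. It is parametrized bijectively by the velocity at $x$, which runs over an open subset of $S_xM$. Denote by $\cJ_b(t)\subset T_bN_\pm$ the kernel of the differential of $b\mapsto\gamma_b(t)$. This subspace has dimension $n-1$ and depends continuously on $(b,t)\in N_\pm\times\R$, and
\[
T_b\cS_\pm(t,x)=\cJ_b(t).
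\]
Its elements are the variations of $b$ whose Jacobi fields vanish at time $t$. So for $s\neq t$,
\begin{equation}\label{conjugate}
\cJ_b(s)\cap\cJ_b(t)\neq\{0\}\iff\gamma_b(s)\text{ and }\gamma_b(t)\text{ are conjugate along }\gamma_b.
\end{equation}

On $N_\pm$ we have the contact form
\[
\theta=\eta\,\dd z-\dd t,
\]
which does not involve the metric. Suppose that a ray $b$ and a time $t$ depend smoothly on some parameters. Put $x=\gamma_b(t)$, and let $\xi$ be the momentum of $\dot\gamma_b(t)$. The first variation formula for the segment between $x$ and $z_b$ reads $\dd(t_b-t)=\eta_b(\dd z_b)-\xi(\dd x)$, that is,
\begin{equation}\label{contact}
\theta(\dd b)=\xi(\dd x)-\dd t .
\end{equation}
This is valid for both kinds of rays. In particular, $\theta$ vanishes on every sky.

\begin{lemma}\label{meeting}
Let $a_0\in N_-$, $b_0\in N_+$ and $t_0\in\R$ satisfy $\gamma_{a_0}(t_0)=\gamma_{b_0}(t_0)$ and $\dot\gamma_{a_0}(t_0)\neq\dot\gamma_{b_0}(t_0)$. There are a neighborhood $U_-\times U_+\times I$ of $(a_0,b_0,t_0)$ and a smooth function $\sigma$ on $U_-\times U_+$ with the following properties.
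\begin{enumerate}
\item If $(a,b,t)$ is in this neighborhood and $\gamma_a(t)=\gamma_b(t)$, then $t=\sigma(a,b)$.
\item Let $a\in U_-$, and let $B\subset U_+$ be a connected submanifold on which $\theta$ vanishes. If for every $b\in B$ there is $t\in I$ with $\gamma_a(t)=\gamma_b(t)$, then $\sigma(a,\cdot)$ is constant on $B$.
\end{enumerate}
The second statement also holds with the roles of $a$ and $b$ exchanged.
\end{lemma}
\begin{proof}
Choose a function $y$ on $\widetilde M$ whose differential separates the two velocities. The implicit function theorem, applied to $y(\gamma_a(t))=y(\gamma_b(t))$, gives $\sigma$ and (1). We take the neighborhood so small that the velocities remain distinct.

For (2), apply \eqref{contact} on $B$ with $t=\sigma(a,b)$ and $x=\gamma_b(t)=\gamma_a(t)$. Since $a$ is fixed, $\dd x=\dot\gamma_a\,\dd\sigma$, and so
\[
0=\theta(\dd b)=\big(\xi(\dot\gamma_a)-1\big)\,\dd\sigma .
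\]
Here $\xi$ is the momentum of $\dot\gamma_b\neq\dot\gamma_a$, so the coefficient is nonzero by \eqref{fundamental}.
\end{proof}

\section{The abridged broken scattering relation}\label{sec-abridged}

Let $d(x,y)$ be the infimum of the lengths of the paths in $M$ from $x$ to $y$. For an event $q=(t,x)$, define the earliest arrival time and the latest departure time
\[
r_q^+(z)=t+d(x,z),\quad z\in\Gamma_+,\qquad\quad r_q^-(z)=t-d(z,x),\quad z\in\Gamma_-.
\]
We also write $\rho_+(x)=d(x,\partial M)$ and $\rho_-(x)=d(\partial M,x)$.

\begin{definition}
A ray $b\in\cS_+(q)$ is minimizing at $q$ if $t_b=r_q^+(z_b)$. It is regular at $q$ if $\gamma_b\vert_{[t,t_b]}$ is the only shortest path in $M$ from $x$ to $z_b$, and its endpoints are not conjugate. In setting \textnormal{(A)}, it is optimal at $q$ if $t_b=t+\rho_+(x)$. The same terms apply to incoming rays.
\end{definition}

Broken geodesics with two regular legs play the role of the abridged relation of \cite{UZ}. They are useful because their rays meet only once.

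\begin{lemma}\label{once}
If $a\in\cS_-(q)$ and $b\in\cS_+(q)$ are regular at $q=(t,x)$ and $\dot\gamma_a(t)\neq\dot\gamma_b(t)$, then $a$ and $b$ touch only at time $t$.
\end{lemma}
\begin{proof}
Suppose that they touch at a time $s<t$. Follow $\gamma_a$ on $[t_a,s]$ and then $\gamma_b$ on $[s,t]$. This is a path in $M$ from $z_a$ to $x$ of length $t-t_a$, and its final velocity differs from that of $\gamma_a$. Thus $a$ is not regular. A time $s>t$ contradicts the regularity of $b$ in the same way.
\end{proof}

\begin{lemma}\label{regular}
Let $q=(t,x)$ and $b\in\cS_+(q)$.
\begin{enumerate}
\item If $b$ is minimizing, then $\cJ_b(s)\neq\cJ_b(t)$ for $t<s<t_b$.
\item If $b$ is minimizing and $r_q^+$ is differentiable at $z_b$, then $\eta_b=\dd r_q^+(z_b)$.
\item The projection $\cS_+(q)\to\Gamma_+$ is a local diffeomorphism at $b$ if and only if $z_b$ is not conjugate to $x$.
\item Regularity is an open condition on the pairs $(q,b)$ with $b\in\cS_+(q)$. If $b$ is regular, then $r_q^+$ is smooth near $z_b$, and $\cS_+(q)$ coincides near $b$ with the graph
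\begin{equation}\label{graph}
\{(r_q^+(z),z,\dd r_q^+(z))\}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
A geodesic in $M^\circ$ does not minimize past a conjugate point, so (1) follows from \eqref{conjugate}.

For (2), vary the path inside $M$, keeping $x$ fixed and moving the other endpoint along $\partial M$. The length of the varied path bounds $d(x,\cdot)$ from above, with equality at $z_b$, and its differential there is $\eta_b$.

For (3), consider a tangent vector of the sky with $\dd z=0$. Since $\theta$ vanishes on it, it also has $\dd t=0$. By transversality, these two equations define $\cJ_b(t_b)$. The differential of the projection therefore has kernel $\cJ_b(t)\cap\cJ_b(t_b)$, and we apply \eqref{conjugate}.

For (4), a regular segment is embedded and contains no point conjugate to $x$. Hence $(y,w)\mapsto(y,\exp_yw)$ is a $C^1$ diffeomorphism near the corresponding radial segment in $T_x\widetilde M$. By the Gauss lemma, the segment has a neighborhood in $\widetilde M$ within which every sufficiently close geodesic segment is the only shortest path between its endpoints. By uniqueness and the Arzel\`a--Ascoli theorem, all shortest paths in $M$ with endpoints close to $x$ and $z_b$ lie in this neighborhood. This proves openness. The remaining assertions follow from (3) and (2).
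\end{proof}

\begin{lemma}\label{existence}
Let $q=(t,x)$ be an event. In setting \textnormal{(A)}, every shortest path from $x$ to $\partial M$ is given by a ray in $\cS_+(q)$, and these optimal rays are regular and have slope zero. In setting \textnormal{(B)}, every shortest path from $x$ to a point $z\in\Gamma_+$ is given by a ray in $\cS_+(q)$, and this ray is regular for almost every $z$.
\end{lemma}
\begin{proof}
A shortest path from $x$ to $\partial M$ stays in $M^\circ$ until its endpoint $z$, so it is a geodesic. Its slope is zero by the first variation formula in $\widetilde M$, and then it is transversal by \eqref{fundamental}. Any other shortest path from $x$ to $z$ has the same length and slope, and so coincides with it.

Prolong this geodesic a little beyond $z$, to a point $y\notin M$. By the tubular neighborhood theorem, the added piece is a shortest path from $\partial M$ to $y$. Every path from $x$ to $y$ crosses $\partial M$, so the prolonged geodesic minimizes in $\widetilde M$. Hence $z$ is not conjugate to $x$.

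In setting (B), the function $u\circ\gamma$ has no local minimum near $\partial M$ for any geodesic $\gamma$. So short geodesics joining points of $M$ lie in $M^\circ$, apart from their endpoints. It follows that a shortest path from $x$ to $z$ is a geodesic that meets $\partial M$ only at $z$. It is transversal there, since otherwise it would lie outside $M$ just before reaching $z$. By the theorems of Sard and Rademacher, almost every $z$ is both a regular value of $\cS_+(q)\to\Gamma_+$ and a point of differentiability of $r_q^+$. For such $z$ the ray is regular by Lemma \ref{regular}(2) and (3).
\end{proof}

\section{Focusing of rays}\label{sec-focusing}

From here until the end of Section \ref{sec-reversible}, we assume (A) or (B), and $\cR=\cR'$. No sky is empty, by Lemma \ref{existence}, so every ray takes part in some collision. Hence $N_\pm=N_\pm'$, and by \eqref{collide},
\begin{equation}\label{same}
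a\text{ and }b\text{ collide in }M\iff a\text{ and }b\text{ collide in }M'.
\end{equation}
The form $\theta$ is common to the two manifolds. We can therefore apply Lemma \ref{meeting} in $M'$ with $B$ a piece of a sky of $M$. Each lemma of this section remains true when $M$ and $M'$ are exchanged.

We begin with rays that meet only once.

\begin{lemma}\label{local}
Let $a_0,b_0$ collide at $q_0$ in $M$. Suppose that in $M'$ they touch at only one time $t_0'$, and have different velocities at that time. Then there is a smooth map $\Psi_0$ near $q_0$, with $\Psi_0(q_0)=(t_0',\gamma'_{a_0}(t_0'))$, such that for $(q,a,b)$ near $(q_0,a_0,b_0)$,
\[
a\in\cS_-(q)\ \Longrightarrow\ a\in\cS_-'(\Psi_0(q)),\qquad b\in\cS_+(q)\ \Longrightarrow\ b\in\cS_+'(\Psi_0(q)).
\]
\end{lemma}
\begin{proof}
In a local trivialization of $SM$, let $a(q,v)\in\cS_-(q)$ and $b(q,w)\in\cS_+(q)$ be the rays with velocities $v$ and $w$ at $q$. Here $q,v,w$ range over small balls. These two rays collide in $M'$ by \eqref{same}. Limits of collisions are touchings, so every collision takes place at a time close to $t_0'$. By Lemma \ref{meeting}(1), this time is the smooth function
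\[
t'=\sigma(a(q,v),b(q,w)).
\]
By Lemma \ref{meeting}(2), it depends neither on $w$ nor on $v$. The same then holds for the point $\gamma'_{a(q,v)}(t')=\gamma'_{b(q,w)}(t')$. We let $\Psi_0(q)$ be this collision event.
\end{proof}

In general we do not know how often two rays meet in $M'$, and we obtain a weaker conclusion. A nonempty open subset of a sky will be called a \textit{pencil}. A pencil of $M$ that is contained in a sky of $M'$ is also a pencil of $M'$, because the dimensions are equal.

\begin{lemma}\label{focus}
Let $A\subset\cS_-(q)$ and $B\subset\cS_+(q)$ be pencils.
\begin{enumerate}
\item For each $a\in A$ there is an event $q'$ such that $a\in\cS_-'(q')$ and $\cS_+'(q')$ contains a subpencil of $B$.
\item There is an event $q'$ such that $\cS_-'(q')$ contains a subpencil of $A$ and $\cS_+'(q')$ contains a subpencil of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every $b\in B$ collides with $a$ in $M'$. If the velocities at a collision are equal, then $\gamma'_b=\gamma'_a$ and $t_b$ is the first return time of $\gamma'_a$ to the boundary. This happens for at most one $b$. Since $\dim B\geq1$, we can remove that ray from $B$.

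Consider the pairs $(b,t)\in B\times\R$ such that $a$ and $b$ collide in $M'$ at time $t$. Cover them by countably many compact boxes $B_j\times I_j\subset B\times\R$ to which Lemma \ref{meeting} applies. Take the boxes so small that, within each of them, $\gamma_a'(t)=\gamma_b'(t)$ implies a collision. The compact sets
\[
\{b\in B_j\ \vert\ \gamma'_a(t)=\gamma'_b(t)\text{ for some }t\in I_j\}
\]
cover $B$. By Baire's theorem one of them contains an open ball of $B$. By Lemma \ref{meeting}(2), all rays in this ball collide with $a$ at the same event.

(2) Call $q'$ a focus of $B$ if $\cS'_+(q')$ contains a subpencil of $B$. Two distinct rays in one sky have different velocities there, so they lie together in at most countably many skies. Applying this to each member of a countable base of $B$, we see that $B$ has at most countably many foci $q_j'$. By (1), the sets $A\cap\cS_-'(q_j')$ cover $A$. Each is a countable union of compact sets, so one of them has nonempty interior in $A$.
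\end{proof}

A pencil may have several foci. The next lemma restricts where they can be.

\begin{lemma}\label{causal}
Suppose that $\cS_-'(q')$ contains a pencil $A\subset\cS_-(q)$ of rays that are regular at $q$. Then
\[
t_b\geq r_q^+(z_b)\qquad\text{for every }b\in\cS_+'(q').
\]
Likewise, if $\cS'_+(q')$ contains a pencil of outgoing rays regular at $q$, then $t_a\leq r_q^-(z_a)$ for every $a\in\cS_-'(q')$.
\end{lemma}
\begin{proof}
Write $q=(t,x)$, and let $B$ be a neighborhood of $b$ in $\cS'_+(q')$. Apply Lemma \ref{focus}(2) to $A$ and $B$, passing from $M'$ to $M$. We obtain an event $p=(s,y)$ of $M$ such that $\cS_-(p)$ contains a subpencil of $A$ and $\cS_+(p)$ contains some $c\in B$.

For $a$ in that subpencil we have $\cJ_a(s)=T_aA=\cJ_a(t)$. Since $a$ is minimizing at $q$, Lemma \ref{regular}(1) for incoming rays gives $s\geq t$. Now follow $\gamma_a$ on $[t,s]$ and then $\gamma_c$ on $[s,t_c]$. This is a path in $M$ from $x$ to $z_c$ of length $t_c-t$, so $t_c\geq r_q^+(z_c)$. Shrinking $B$ to $b$ proves the first assertion. The second follows by time reversal.
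\end{proof}

\section{Determination of the manifold}\label{sec-manifold}

\begin{definition}
Events $q$ of $M$ and $q'$ of $M'$ match if there are pencils
\[
A\subset\cS_-(q)\cap\cS_-'(q'),\qquad B\subset\cS_+(q)\cap\cS_+'(q'),
\]
all of whose rays are regular both at $q$ and at $q'$.
\end{definition}

\begin{lemma}\label{matchexists}
Every event $q=(t,x)$ of $M$ has a match.
\end{lemma}
\begin{proof}
Assume first (A). Choose optimal rays $a\in\cS_-(q)$ and $b\in\cS_+(q)$, so that $t_a=\max r_q^-$ and $t_b=\min r_q^+$. All nearby rays in the two skies are regular. Apply Lemma \ref{focus}(2) to neighborhoods shrinking to $a$ and $b$. This gives events $q_k'=(t_k',x_k')$ and pencils $A_k\subset\cS_-'(q_k')$, $B_k\subset\cS_+'(q_k')$, which are regular at $q$ and converge to $a$ and $b$. Along a subsequence, $q_k'\to q'=(t',x')\in\R\times M'$, and then $a,b$ touch in $M'$ at time $t'$.

Apply Lemma \ref{causal} to the optimal rays at $q_k'$. It yields
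\[
t_k'+\rho'_+(x_k')\geq t_b,\qquad t_k'-\rho_-'(x_k')\leq t_a ,
\]
and in the limit
\[
\rho_+'(x')\geq t_b-t',\qquad \rho'_-(x')\geq t'-t_a .
\]
The right hand sides have a positive sum, so $x'$ is an interior point. They are also the lengths of the paths $\gamma_b'\vert_{[t',t_b]}$ and $\gamma_a'\vert_{[t_a,t']}$ in $M'$. These are therefore shortest paths to and from the boundary. By Lemma \ref{existence}, $a$ and $b$ are regular at $q'$. By openness, $A_k$ and $B_k$ are regular at $q_k'$ for large $k$, and then $q_k'$ matches $q$.

Assume now (B). By Lemmas \ref{existence} and \ref{regular}(4), there are pencils $A,B$ of rays regular at $q$ that are graphs of the form \eqref{graph}. After shrinking them, Lemma \ref{focus}(2) gives $q'$ with $A\subset\cS_-'(q')$ and $B\subset\cS'_+(q')$. Every point of $\Gamma_+$ is reached from $q'$ by a minimizing ray, so Lemma \ref{causal} gives $r'^+_{q'}\geq r_q^+$. For $b\in B$ we also have
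\[
r'^+_{q'}(z_b)\leq t_b=r^+_q(z_b).
\]
Thus $b$ is minimizing at $q'$, and $r'^+_{q'}$ agrees near $z_b$ with the smooth function $r_q^+$. By Lemma \ref{regular}(2), all shortest paths to $z_b$ in $M'$ have the same slope, so there is only one. By Lemma \ref{regular}(3) its endpoints are not conjugate, because $B$ is a graph. Hence $B$ is regular at $q'$. The argument for $A$ is the same.
\end{proof}

\begin{lemma}\label{matchunique}
The match $q'$ of $q$ is unique. In setting \textnormal{(A)}, the events $q$ and $q'$ have the same optimal rays. In setting \textnormal{(B)}, we have $r^\pm_q=r'^\pm_{q'}$ on $\Gamma_\pm$.
\end{lemma}
\begin{proof}
For a matching pair, Lemma \ref{causal} applies in both directions:
\begin{equation}\label{both}
t_b\geq r_q^+(z_b)\quad\text{for }b\in\cS'_+(q'),\qquad\quad t_b\geq r'^+_{q'}(z_b)\quad\text{for }b\in\cS_+(q).
\end{equation}

In setting (A), inserting optimal rays in \eqref{both} gives $\min r^+_q=\min r'^+_{q'}$. Fix a ray $b$ that is optimal at $q$. By \eqref{both}, $r'^+_{q'}$ attains its minimum $t_b$ at $z_b$. The corresponding optimal ray of $M'$ has slope zero, so it is $b$ itself. By symmetry, $q$ and $q'$ have the same optimal rays. Since $b$ is regular at both events, the points near $z_b$ are reached by minimizing rays in both manifolds. Then \eqref{both} gives $r_q^+=r'^+_{q'}$ near $z_b$, and by \eqref{graph} the two skies agree near $b$.

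In setting (B), every point of $\Gamma_+$ is reached by a minimizing ray in both manifolds, so \eqref{both} gives $r_q^+=r'^+_{q'}$. Fix a ray $b$ that is regular at $q$. By Lemma \ref{regular}(2), the minimizing rays from $q'$ to points near $z_b$ form the graph \eqref{graph}. Again the two skies agree near $b$.

In either setting we have found a ray $b$, chosen in terms of $q=(t,x)$ alone, such that every match $q'=(t',x')$ satisfies
\[
b\in\cS'_+(q'),\qquad b\text{ is minimizing at }q',\qquad \cJ_b'(t')=\cJ_b(t).
\]
Two different matches would contradict Lemma \ref{regular}(1), applied to the earlier one. The statements on incoming rays and on $r^-$ follow by time reversal.
\end{proof}

We can now prove the central result, which needs neither analyticity nor reversibility.

\begin{proposition}\label{manifold}
There are a diffeomorphism $\Phi:M^\circ\to M'^\circ$ and $f\in C^\infty(M^\circ)$ such that the match of $(t,x)$ is $(t+f(x),\Phi(x))$. For every $x\in M^\circ$,
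\begin{equation}\label{cone}
\Phi^*F'=F+\dd f\quad\text{on a nonempty open cone in }T_xM.
\end{equation}
In setting \textnormal{(A)}, $\Phi$ extends to a diffeomorphism $M\to M'$ fixing the boundary, and
\begin{equation}\label{rho}
f=\rho_+-\rho_+'\circ\Phi=\rho_-'\circ\Phi-\rho_-
\end{equation}
extends to a smooth function on $M$ that vanishes on $\partial M$.
\end{proposition}
\begin{proof}
Let $\Psi(q)$ be the match of $q$. Matching is symmetric in the two manifolds, so $\Psi$ is a bijection by Lemmas \ref{matchexists} and \ref{matchunique}. It commutes with time translations. Hence $\Psi(t,x)=(t+f(x),\Phi(x))$ with $\Phi$ bijective.

Fix $q_0$. From the pencils that match $q_0$ with $\Psi(q_0)$, choose rays $a_0,b_0$ with different velocities at $\Psi(q_0)$. By Lemma \ref{once} they touch only once in $M'$, so Lemma \ref{local} provides a smooth map $\Psi_0$. Regularity is open, so $\Psi_0(q)$ matches $q$ for all $q$ near $q_0$. By uniqueness, $\Psi=\Psi_0$ there. Thus $\Psi$ is smooth, and by symmetry so is its inverse.

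Take the rays $a(q,v)$ from the proof of Lemma \ref{local}. Let $\xi$ be the momentum of such a ray at $q$, and $\xi'$ its momentum at $\Psi(q)$. Vary $q=(t,x)$ and compute $\theta(\dd a)$ from \eqref{contact} in both manifolds:
\[
\xi(\dd x)-\dd t=\theta(\dd a)=(\Phi^*\xi')(\dd x)-\dd t-\dd f.
\]
Therefore $\Phi^*\xi'=\xi+\dd f$. As $v$ varies, $\xi$ fills an open part of the unit cosphere of $F$ at $x$. So the translate of this cosphere by $\dd f$ shares an open piece with the unit cosphere of $\Phi^*F'$. Both hypersurfaces are strongly convex, so their outer normals agree along this piece and fill an open cone in $T_xM$. On that cone their support functions coincide. These functions are $F+\dd f$ and $\Phi^*F'$, which proves \eqref{cone}.

In setting (A), matching events have the same optimal rays. Comparing the exit and entry times of these rays gives \eqref{rho}. Near the boundary, $\rho_\pm$ are smooth boundary defining functions, and the starting point $z(x)$ of the shortest path from $\partial M$ to $x$ is unique and smooth in $x$. Hence
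\[
x\mapsto\big(z(x),\ \rho_-(x)+\rho_+(x)\big)
\]
identifies a collar of $\partial M$ smoothly with $\partial M\times[0,\varepsilon)$, and likewise for $M'$. Both components are preserved by $\Phi$. So $\Phi$ is the identity in these collars, and the remaining assertions follow.
\end{proof}

\section{Determination of fiberwise analytic metrics}\label{sec-analytic}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of \eqref{cone} are analytic on $T_xM\setminus\{0\}$, which is connected since $n\geq2$. Hence
\begin{equation}\label{almost}
\Phi^*F'=F+\dd f\quad\text{on }TM^\circ .
\end{equation}
In setting (A), Proposition \ref{manifold} already gives the behavior at the boundary.

In setting (B), note that $\Phi$ preserves the symmetrized norms $F(v)+F(-v)$. The mean of $\xi(v)^2$ over the unit ball of such a norm is a positive quadratic form in $\xi\in T_x^*M$. It defines a Riemannian metric that is smooth up to the boundary, a constant multiple of the Binet--Legendre metric \cite{MT}. The map $\Phi$ is an isometry between the interiors for these Riemannian metrics. It preserves the Riemannian distance to the boundary, which is the infimum of the lengths of the curves that leave every compact subset of the interior. So it also preserves the gradient flow of that distance near the boundary. In Riemannian boundary normal coordinates it thus has the form
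\[
(z,s)\mapsto(\Phi_0(z),s),\qquad 0<s<\varepsilon,
\]
with a diffeomorphism $\Phi_0$. Hence $\Phi$ extends to a diffeomorphism $M\to M'$, and $f$ extends smoothly by \eqref{almost}.

Let $z\in\Gamma_+$ and $y=\Phi^{-1}(z)$. By Lemma \ref{matchunique}, \eqref{almost} and continuity,
\[
d(x,z)=f(x)+d'(\Phi(x),z)=d(x,y)+f(y)\qquad\text{for all }x\in M.
\]
Taking $x=y$ and then $x=z$ gives $d(y,z)=f(y)=-d(z,y)$. So $y=z$ and $f(z)=0$. The same argument with $r^-$ applies to $\Gamma_-$.

Finally, if both metrics are reversible, then $\dd f$ is both even and odd in $v$. Hence $f$ is constant, and it vanishes on $\Gamma_\pm$.
\end{proof}

Corollary \ref{surfaces} is the case of setting (A) with $n=2$ and Riemannian metrics.

\section{Determination of reversible metrics}\label{sec-reversible}

Throughout this section we assume (A).

\subsection{The lens relation}
The data do not say which broken geodesics are in fact unbroken. We first recover this information.

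\begin{lemma}\label{lens}
Let $a\in N_-$ and $b\in N_+$ satisfy $\gamma_a=\gamma_b$, $t_a<t_b$ and $\gamma_a((t_a,t_b))\subset M^\circ$. Then $\gamma_a'=\gamma_b'$.
\end{lemma}
\begin{proof}
Fix $t\in(t_a,t_b)$ and put $q=(t,\gamma_a(t))$. Apply Lemma \ref{focus}(1) to $a$ and to shrinking neighborhoods of $b$ in $\cS_+(q)$. We obtain rays $b_k\to b$ that collide with $a$ in $M'$ at times $t_k'$, with $\cJ_{b_k}(t)=\cJ'_{b_k}(t_k')$. Passing to the limit along a subsequence, we find that $\cJ_b(t)=\cJ_b'(t')$ for some time $t'$ at which $a$ and $b$ touch in $M'$.

Nearby points of a geodesic are not conjugate, so $\cJ_b(t)$ takes infinitely many values as $t$ varies. Hence $\gamma_a'$ and $\gamma_b'$ agree at infinitely many times in $[t_a,t_b]$. At an accumulation point of these times their velocities agree too.
\end{proof}

\subsection{Proof of Theorem \ref{reversible}}
By reversibility $\rho_+=\rho_-$ and $\rho_+'=\rho_-'$, so \eqref{rho} gives $f=0$. Let $\cV\subset SM^\circ$ be the open set of all vectors $v=\dot\gamma_a(0)$ with $a\in\cS_-(0,x)$ and $x\in M^\circ$. Define a smooth map on $\cV$ by
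\[
\chi(v)=\dot\gamma_a'(0).
\]
It satisfies $\chi(\varphi_sv)=\varphi'_s\chi(v)$ for small $s$. By Lemma \ref{matchunique},
\begin{equation}\label{anchor}
\pi\chi(v)=\Phi(x)\quad\text{if }a\text{ is optimal at }(0,x).
\end{equation}

\medskip
\textit{Step 1. The map $\pi\chi$ is locally constant on each fiber of $\cV$.}

Given $v$ and $a$ as above, consider the backscattered ray $b=(-t_a,z_a,-\eta_a)$. Then $\gamma_b(t)=\gamma_a(-t)$ and $\gamma_b'(t)=\gamma_a'(-t)$. The rays $a,b$ collide at $(0,x)$ in $M$, so they collide in $M'$ at some time $t$. One of the two legs of that collision contains $\gamma_a'([t_a,0])$. Hence $a,b$ touch in $M'$ at time $0$, with opposite velocities. They touch at a further time only if $0$ is the midpoint of a pair $(s_1,s_2)$ with
\begin{equation}\label{loop}
t_a\leq s_1<s_2,\qquad\gamma'_a(s_1)=\gamma'_a(s_2),\qquad\gamma_a'([t_a,s_2])\subset M'.
\end{equation}

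For such a pair the velocities at $s_1$ and $s_2$ are linearly independent. Indeed, if they were opposite, the velocity at the midpoint would vanish. If they were equal, $\gamma_a'$ would have period $s_2-s_1$, and it would lie outside $M'$ just before the time $t_a+s_2-s_1\in(t_a,s_2]$. So the pairs \eqref{loop} are isolated, and there are at most countably many.

Replacing $v$ by $\varphi_sv$ shifts all their midpoints by $-s$. Thus, for a dense set of $v\in\cV$, the rays $a,b$ touch in $M'$ only at time $0$. For these $v$, Lemma \ref{local} shows that all rays of $\cS_-(0,x)$ near $a$ are at the point $\gamma_a'(0)$ at time $0$. The derivative of $\pi\chi$ along the fibers therefore vanishes on a dense subset of $\cV$, and so on all of $\cV$.

\medskip
\textit{Step 2. The metrics $\Phi^*F'$ and $F$ agree to infinite order over $\partial M$.}

Let $w$ be a strictly inward unit vector at $z\in\partial M$. Join it to the inward unit vector of slope zero by a path of strictly inward unit vectors at $z$. All vectors of $SM^\circ$ close to this path belong to $\cV$. Moreover, the velocity of the optimal incoming ray at $x$ tends to the vector of slope zero as $x\to z$. By Step 1 and \eqref{anchor}, $\pi\chi(v)=\Phi(\pi v)$ for all $v\in SM^\circ$ near $w$.

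Differentiating along the flow gives $\chi(v)=\dd\Phi(v)$, so $\Phi^*F'=F$ near $w$. By reversibility the same holds near the strictly outward vectors. By continuity, all derivatives of $\Phi^*F'-F$ vanish at every nonzero vector over $\partial M$.

We now identify $M'$ with $M$ through $\Phi$, and extend $F'$ smoothly to $\widetilde M$ by setting $F'=F$ outside $M$. The previous results hold for any choice of the extension.

\medskip
\textit{Step 3. The map $\chi$ extends smoothly to $SM^\circ\setminus K$.}

The vectors whose $F$-geodesics are somewhere tangent to $\partial M$ form the smooth image of $\R\times S\partial M$, which has dimension $2n-2$. So they form a null set in $S\widetilde M$. Take $v$ outside this null set, and suppose that $\pi v$ and $\pi\varphi_sv$ lie outside $M$. Between these two points the geodesic makes finitely many passages through $M$. Applying Lemma \ref{lens} to each passage, we get $\varphi_s'v=\varphi_sv$. By continuity, this holds whenever both points lie outside $M$.

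Consequently, for $v\in SM^\circ\setminus K$, the vector
\[
\widetilde\chi(v)=\varphi'_{-s}\varphi_s(v),\qquad\text{where }\pi\varphi_sv\notin M,
\]
does not depend on the choice of $s$. The map $\widetilde\chi$ is smooth, extends $\chi$, intertwines the flows, and satisfies $\widetilde\chi(-v)=-\widetilde\chi(v)$.

\medskip
\textit{Step 4. The metrics agree.}

Every vector of $SM^\circ\setminus K$ outside the null set above belongs to $\cV\cup(-\cV)$. By Step 1 and continuity, $\pi\widetilde\chi$ is locally constant on $S_xM\setminus K$ for every $x\in M^\circ$. When this set is connected, the constant is $x$, by \eqref{anchor}. By hypothesis this happens for a dense set of $x$, so $\pi\widetilde\chi=\pi$ on the open set $SM^\circ\setminus K$. Differentiating along the flow gives $\widetilde\chi(v)=v$, and hence $F'(v)=1$, for all $v$ in this set. The hypothesis also implies that the set is dense in $SM$. Therefore $F'=F$. \qed

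\begin{remark}
The argument does not cover smooth reversible metrics whose trapped set is nowhere dense but disconnects the spheres $S_xM$ over an open subset of $M$. We do not know whether uniqueness holds for all of those.
\end{remark}

\section{A non-trapping counterexample}\label{sec-example}

We combine two known constructions. One is Katok's metric on the sphere \cite{Katok,Ziller}, whose geodesics refocus at a sequence of distinct points. The other is the existence of local perturbations of a Finsler metric that unbroken geodesics do not detect (cf. \cite{Ivanov}). We arrange that each collision affected by such a perturbation is repeated at two other foci, once with the perturbation and once without it.

\subsection{The unperturbed metric}
On the round sphere $S^2$, let $\partial_\vartheta$ generate the rotations about the polar axis. Fix an irrational $\omega\in(0,1)$, and let $R_t$ be the rotation by the angle $\omega t$. The function
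\[
H_0(x,\xi)=|\xi|+\omega\,\xi(\partial_\vartheta)
\]
is the dual norm of a Randers metric $F_0$. Its two terms Poisson commute. So the unit speed geodesics are the curves $\gamma(t)=R_tc(t)$, where $c$ is a unit speed great circle. In particular,
\[
\gamma(t+\pi)=\iota(\gamma(t)),\qquad\iota=-R_\pi .
\]
The time $\pi$ map of the Hamiltonian flow of $H_0$ is the cotangent lift of $\iota$, which we also denote by $\iota$.

On the equator, $\iota$ is an irrational rotation. Every geodesic meets the equator, so it meets it in a dense set. A geodesic that is not contained in the equator meets it exactly at times $t_1+k\pi$, $k\in\mathbb Z$, and never twice at the same point.

Fix a point $x_0$ that is neither a pole nor on the equator, and a nonzero covector $\xi_0$ at $x_0$. The points $\iota^k(x_0)$ are distinct and lie off the equator. Choose a point $e$ of the equator that is not on the geodesic of $\xi_0$. Take a small open disk $\Delta$ around $e$, a small neighborhood $O$ of $x_0$, and a small conic neighborhood $\cU\subset T^*O$ of $\xi_0$. We can arrange the following.
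\begin{enumerate}
\item[(i)] The sets $\Delta$ and $O_k=\iota^k(O)$, $|k|\leq2$, have disjoint closures.
\item[(ii)] Every geodesic with $\gamma(0)\in O$ avoids $\overline\Delta$ during $[0,2\pi]$ or during $[-2\pi,0]$.
\item[(iii)] Every geodesic with initial covector in $\cU$ avoids $\overline\Delta$ during $[-2\pi,2\pi]$.
\end{enumerate}
Only (ii) needs comment. If it failed for arbitrarily small $\Delta$ and $O$, a limiting geodesic through $x_0$ would pass through $e$ twice.

Let $M=S^2\setminus\Delta$. This is a closed disk, and $F_0$ is non-trapping on it because every geodesic enters $\Delta$.

\subsection{The two perturbations}
Choose a smooth function $h\not\equiv0$ on $T^*S^2\setminus0$, homogeneous of degree one and supported in $\cU$. Let $\kappa$ be its Hamiltonian flow at a small time $\varepsilon>0$, and put $\kappa_k=\iota^k\kappa\iota^{-k}$. Each $\kappa_k$ is a homogeneous symplectomorphism which preserves $T^*O_k\setminus0$ and is the identity elsewhere. Define
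\[
\Lambda=\kappa_{-2}\kappa_2,\qquad\Lambda'=\kappa_{-2}\kappa_0\kappa_2,\qquad H=H_0\circ\Lambda^{-1},\qquad H'=H_0\circ\Lambda'^{-1}.
\]
For small $\varepsilon$, the functions $H,H'$ are the dual norms of Finsler metrics $F,F'$. These metrics differ over $O$, since $h$ is not invariant under the flow of $H_0$.

The orbits of $H$ and $H'$ are the curves $\Lambda\xi(t)$ and $\Lambda'\xi(t)$, where $\xi(t)$ is an orbit of $H_0$. Corresponding orbits coincide except over the sets $O_k$. They therefore meet $\partial M$ at the same times and points, with the same slopes. In particular $F$ and $F'$ are non-trapping.

\subsection{Proof of Theorem \ref{example}}
Let $a$ be an incoming and $b$ an outgoing ray, with $H_0$-orbits $\xi_a,\xi_b$. Suppose that at time $t$ they collide for one of the metrics $F,F'$ but not for the other. Since $\Lambda=\Lambda'$ outside $\cU$, one of $\xi_a(t),\xi_b(t)$ lies in $\cU$, and then both lie over $O$. By (ii) and (iii), both orbits stay over $M^\circ$ during $[t,t+2\pi]$, or both do so during $[t-2\pi,t]$. We treat the first case. The second is the same, with $\iota^{-1}$ in place of $\iota$.

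For $\xi=\xi_a$ and $\xi=\xi_b$ we have $\Lambda\xi(t)=\xi(t)$ and $\Lambda'\xi(t)=\kappa\xi(t)$. Therefore
\[
\Lambda'\xi(t+\pi)=\iota\xi(t)=\iota\Lambda\xi(t),\qquad\quad\Lambda\xi(t+2\pi)=\iota^2\kappa\xi(t)=\iota^2\Lambda'\xi(t).
\]
The lift $\iota$ maps fibers to fibers. So a collision for $F$ at time $t$ gives a collision for $F'$ at time $t+\pi$, and a collision for $F'$ at time $t$ gives one for $F$ at time $t+2\pi$. Thus $a,b$ collide for $F$ if and only if they collide for $F'$. By \eqref{collide}, $\cR=\cR'$.

Suppose now that $\Phi^*F'=F+\dd f$, where $\Phi$ fixes $\partial M$. If $\cU$ is small enough, then in each tangent plane $F$ and $F'$ agree with $F_0$ outside a closed sector of opening less than $\pi$. A linear isomorphism maps such a sector to another one, and two of them cannot cover a plane. Hence $\Phi^*F_0=F_0+\dd f$ on an open cone in every tangent plane, and then everywhere, by the fiberwise analyticity of $F_0$.

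Taking even parts, we see that $\Phi$ is an isometry of the Riemannian part of the Randers metric $F_0$. Since it fixes the boundary, it is the identity. Then $\dd f=0$ and $F'=F$, which is a contradiction. \qed

\end{document}
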